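# The plus Heegner point main conjecture at inert supersingular primes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Castella and Wan proved a "plus" Heegner point main conjecture for an elliptic curve at a supersingular prime $p$ that splits in the imaginary quadratic field. For inert $p$ the minus conjecture is known, but the literal plus conjecture is false, and finding its correct integral form has been an open problem. We give that form and prove that it is equivalent to the minus conjecture. It therefore holds wherever the minus conjecture is known. The main tool is a Coleman-type theory on the Lubin–Tate disc, which shows that one power series governs the localizations of both signed Heegner classes.

## 1. Introduction

### 1.1. Previous results

Let $E/\mathbb Q$ be an elliptic curve with good reduction at $p$ and $a_p=0$, and let $K$ be an imaginary quadratic field.

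For $p$ **split** in $K$, the plus Heegner point main conjecture is the main theorem of Castella–Wan [CW1]; see also [CW2]. Both signs were later treated under other hypotheses by Castella–Hsu–Kundu–Lee–Liu [CHKLL], Bertolini–Longo–Venerucci [BLV] and Burungale–Büyükboduk–Lei [BBL].

For $p$ **inert** in $K$, the best known results are the following.

* [BLV, Theorem A] and [BBL, Theorem 1.3] prove the minus conjecture, under the hypotheses (H1) or (H2) below.
* For the plus sign they prove only one divisibility. [BLV] calls this the exceptional case and asks for the full conjecture. [BBL, §1.2.1] poses even its integral formulation as an open problem.
* Lei–Zhao [LZ] prove that the reverse divisibility fails for the plus class defined as in the split case.

We settle the plus case for inert $p$.

### 1.2. Setting

Throughout, $p$ is odd, $E/\mathbb Q$ has conductor $N$ prime to $p$, and $a_p=0$. The discriminant of $K$ is prime to $N$, and $p$ is inert in $K$. Write $N=N^+N^-$, where the primes of $N^+$ split in $K$ and those of $N^-$ are inert. We assume that $N^-$ is a square-free product of an even number of primes. Put $T=T_pE$ and $V=T\otimes\mathbb Q_p$.

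Let $\mathcal G=\mathrm{Gal}(K[p^\infty]/K)$ be the Galois group of the ring class tower and $\mathcal G_0$ its torsion subgroup. Then $\Gamma=\mathcal G/\mathcal G_0$ is the group of the anticyclotomic $\mathbb Z_p$-extension $K_\infty/K$. Put $\Lambda=\mathbb Z_p[[\Gamma]]$, and let $\iota$ be the involution $g\mapsto g^{-1}$.

Let $\gamma$ generate the **decomposition group** $\Gamma_p\subset\Gamma$ of $p$, and let $K_n$ be the fixed field of $\gamma^{p^n}$. If $p$ does not divide the class number $h_K$, then $\Gamma_p=\Gamma$ and $K_0=K$. Fix $\overline{\mathbb Q}\subset\overline{\mathbb Q}_p$, and let $\Psi_n$ be the completion of $K_n$. It is totally ramified of degree $p^n$ over $F=K_p$. Set $K_{-1}=K_0$ and $\Psi_{-1}=F$. Let $W=\mathcal O_F$, with residue field $k$ and Frobenius $\sigma$.

**Heegner points.** Let $\mathrm{Sh}$ be the Shimura curve of discriminant $N^-$ and level $\Gamma_0(N^+)$. Since $E[p]$ is irreducible, we can choose $\pi_E:\mathrm{Jac}(\mathrm{Sh})\to E$ surjective on $p$-adic Tate modules, and a prime $q\nmid Np$ with $p\nmid a_q-q-1$. Put $\varphi(x)=\pi_E((T_q-q-1)x)$.

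Let $(h_s)_{s\ge0}$ be a compatible sequence of Heegner points of conductors $p^s$ [BD, §2.4]. Put
$$y_s=\varphi(h_s),\qquad y_K=\mathrm{Tr}_{K[1]/K}\,y_0,\qquad P_n=\sum_{g\in\mathcal G_0}g\,y_{n+1}\in E(K_n)\quad(n\ge-1).$$
The Hecke relations give, after tensoring with $\mathbb Z_p$,
$$P_0=0,\qquad \mathrm{Tr}_{K_{n+1}/K_n}P_{n+1}=-P_{n-1}\quad(n\ge0).\tag{1}$$

**Signed classes.** Put $\omega_n=\gamma^{p^n}-1$, $\xi_0=\gamma-1$, and $\xi_n=\omega_n/\omega_{n-1}$ for $n\geq 1$. The *sign* of $n\ge 0$ is $(-1)^n$. Factor $\omega_n=\rho_n\eta_n$ as follows:
$$\begin{array}{lll} n\text{ even}:&\rho_n=\xi_0\cdot\xi_1\xi_3\cdots\xi_{n-1},&\eta_n=\xi_2\xi_4\cdots\xi_n;\\ n\text{ odd}:&\rho_n=\xi_2\xi_4\cdots\xi_{n-1},&\eta_n=\xi_0\cdot\xi_1\xi_3\cdots\xi_n.\end{array}$$
Global cohomology always has ramification restricted to $Np$. Let $S=\varprojlim H^1(K_n,T)$. By Lemma 2.1 there are unique classes $\kappa^\pm\in S$ such that
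$$P_n=(-1)^{\lceil n/2\rceil}\rho_n\,\kappa^\varepsilon_n\qquad\text{for all $n$ of sign }\varepsilon.$$
Here $\kappa^-$ is the usual minus class. The recipe of the split case gives $(\gamma-1)\kappa^+$ as the plus class, so our $\kappa^+$ is a derivative of that class.

**Selmer groups.** For $n$ of sign $\varepsilon$, put $\hat E^\varepsilon(\Psi_n)=\hat E(\Psi_n)[\eta_n]$. This is Kobayashi's trace condition, with the further requirement, when $\varepsilon=+$, that the trace to $F$ be zero.

Consider the classes in $H^1(K_\infty,E[p^\infty])$ that are locally trivial away from $p$ and that lie, at each place above $p$, in
$$\mathcal E^\varepsilon=\bigcup_n\hat E^\varepsilon(\Psi_n)\otimes\mathbb Q_p/\mathbb Z_p .$$
Let $X_\varepsilon$ be the Pontryagin dual of this group. Let $X_0$ be the dual of the group of everywhere locally trivial classes.

Put $H=\varprojlim H^1(K_n\otimes\mathbb Q_p,T)$, and let $H^\varepsilon\subset H$ be the annihilator of the conditions $\mathcal E^\varepsilon$. Let $S_\varepsilon$ be the inverse image of $H^\varepsilon$ under $\mathrm{loc}:S\to H$. The main conjecture of sign $\varepsilon$ is the following statement.

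> **MC($\varepsilon$).** The modules $X_\varepsilon$ and $S_\varepsilon$ have $\Lambda$-rank one, and, as ideals of $\Lambda$,
> $$\mathrm{char}(X_{\varepsilon,\mathrm{tors}})=\mathrm{char}(S_\varepsilon/\Lambda\kappa^\varepsilon)^2 .$$

### 1.3. New results

Let (ram) be the condition that $E[p]$ is ramified at every prime $\ell\mid N^+$, and at every prime $\ell\mid N^-$ with $\ell^2\equiv1\pmod p$. The statement MC($-$) is known under either of the following hypotheses.

* **(H1)** $p\ge5$, $N$ is square-free, and (ram) holds [BBL, Theorem 1.3(i),(iii)].
* **(H2)** $p\ge5$, $p\nmid h_K$, $G_{\mathbb Q}\to\mathrm{Aut}(E[p])$ is onto, (ram) holds, and $E(\mathbb Q_\ell)[p]=0$ for all $\ell\mid N^+$ [BLV, Theorem A].

**Theorem A.** *Under (H1) or (H2), MC($+$) holds. Moreover,*
$$\mathrm{char}(X_0)=\mathrm{char}\bigl(S/(\Lambda\kappa^++\Lambda\kappa^-)\bigr).\tag{2}$$

In particular, the identity with the undivided class $(\gamma-1)\kappa^+$ fails by exactly the factor $(\gamma-1)^2$.

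Theorem A is deduced from MC($-$) and the next two theorems. These need only the assumptions of §1.2. They allow $p=3$ and any class number, and impose no condition on the image or ramification of $E[p]$.

**Theorem B.** *The module $X_0$ is torsion, $S$ has rank two, and $S_\pm$ and $X_\pm$ have rank one. For each sign $\varepsilon$,*
$$\frac{\mathrm{char}(X_{\varepsilon,\mathrm{tors}})}{\mathrm{char}(S_\varepsilon/\Lambda\kappa^\varepsilon)^2}=\frac{\mathrm{char}(X_0)}{\mathrm{char}\bigl(S/(\Lambda\kappa^++\Lambda\kappa^-)\bigr)}$$
*as nonzero fractional ideals. Hence MC($+$), MC($-$) and (2) are equivalent.*

The ring $W$ acts on $\hat E$ over $F$, so $H$ is a module over $\Lambda_W=W[[\Gamma]]$. Let $\sigma$ act on $\Lambda_W$ through the coefficients.

**Theorem C (reciprocity law).** *There is a locally defined $\Lambda_W$-basis $e^+,e^-$ of $H$, with $H^\pm=\Lambda_We^\pm$, and a nonzero $\mathcal L\in\Lambda_W$ such that*
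$$\mathrm{loc}\,\kappa^-=\mathcal L\,e^-,\qquad \mathrm{loc}\,\kappa^+=\mathcal L^\sigma e^+ .$$
*At the trivial character, $\mathcal L(\mathbf 1)\in W^\times\cdot p^{-1}\log_E(y_K)$.*

Section 6 gives two applications: main conjectures for $\mathcal L$ itself, and nonzero Selmer classes on curves of rank two.

**Sources of ideas.** Evaluating a modular parametrization at quasi-canonical lifts is an idea of Burungale–Kobayashi–Ota [BKO]. The decomposition $H=H^+\oplus H^-$ is Rubin's conjecture, proved in [BKO] and, for $p=3$, in [YZ]. Our argument reproves it locally, but the new point is that both summands are identified with *one* module of power series. Division by the $\rho_n$ follows Pollack, Kobayashi [Ko] and Darmon–Iovita [DI]. The use of global duality is in the spirit of [CW1].

## 2. Preliminaries

### 2.1. The formal group

By Honda's theorem (see [Ko, §8]), $\hat E/\mathbb Z_p$ has a parameter $t$ in which its logarithm is
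$$\lambda(t)=\sum_{j\ge0}(-1)^jt^{p^{2j}}/p^j .$$
Note that $\lambda'(t)\equiv1\pmod p$. The maps $t\mapsto\zeta t$, for $\zeta^{p^2-1}=1$, generate an action $a\mapsto[a]$ of $W$. Modulo $p$, the Frobenius $\pi(t)=t^p$ satisfies
$$\pi^2=[-p],\qquad \pi[a]=[\sigma a]\pi .\tag{3}$$
Thus $\hat E/W$ is a Lubin–Tate group for the uniformizer $-p$. The group $G_F$ acts on $T\cong W$ by a character $\psi:G_F\to W^\times$.

For $L/F$ finite, $E(L)$ is the product of $\hat E(L)$ and a finite group of order prime to $p$. We always project local points to $\hat E(L)$, which we view inside $H^1(L,T)$. Since $\hat E(F)\cong pW$, we have $E(F)[p]=0$.

Write $U=W^\times/\mathbb Z_p^\times=\Delta\times U_1$, with $|\Delta|=p+1$ and $U_1\cong\mathbb Z_p$. On $U$, the automorphism $\sigma$ is inversion. For $s\geq1$, let $F_s$ be the field cut out by $\psi$ modulo $\mathbb Z_p^\times(1+p^sW)$.

By class field theory, $\Psi_n=F_{n+1}^\Delta$, and $\psi$ identifies $\Gamma_p$ with $U_1$. A character of $\Gamma_p$ of order $p^n>1$ has conductor $p^{n+1}$. Put
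$$\Omega=W[[\Gamma_p]],\qquad \mathbf H=\varprojlim H^1(\Psi_n,T),$$
so that $H=\Lambda_W\otimes_\Omega\mathbf H$.

### 2.2. Cohomology

Let $(L_n)$ be either $(K_n)$ or $(\Psi_n)$. The Iwasawa cohomology of $T$ is computed by a perfect complex in degrees $0,1,2$, compatibly with base change [Ne2, Ch. 4 and 8]. Since $E(F)[p]=0$, a minimal such complex has the form $D^1\to D^2$. Its terms are finite free over $\Lambda$ in the global case, and over $\Omega$ in the local case. Thus
$$H^1(L_n,T)=\ker(D^1/\omega_n\to D^2/\omega_n).$$
Corestriction is the projection, and restriction from $L_n$ to $L_{n+1}$ is multiplication by $\xi_{n+1}$.

Globally, the Euler characteristic formula gives $\mathrm{rk}\,D^1-\mathrm{rk}\,D^2=2$. Locally, $H^2(F,E[p])=0$, so $D^2=0$. Hence $\mathbf H$ is free of rank two over $\Omega$, and $\mathbf H/\omega_n=H^1(\Psi_n,T)$.

The Tate pairings give a $\mathbb Z_p[[\Gamma_p]]$-valued pairing on $\mathbf H$:
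$$\langle h,h'\rangle=\lim_n\sum_{g\in\mathrm{Gal}(\Psi_n/F)}(h_n,gh'_n)\,g .$$
It is linear in $h$ and $\iota$-semilinear in $h'$. It is perfect, because its reduction is the Tate pairing on $H^1(F,E[p])$. We use the same notation for the corresponding $\Lambda$-valued pairing on $H$.

**Lemma 2.1.** *Let $z_n\in H^1(L_n,T)$ be given for all $n\geq0$ of sign $\varepsilon$. Suppose that $\mathrm{cor}\,z_{n+2}=-\mathrm{res}\,z_n$ in $H^1(L_{n+1},T)$, and that $z_0=0$ if $\varepsilon=+$. Then there is a unique $h\in\varprojlim H^1(L_n,T)$ with $z_n=(-1)^{\lceil n/2\rceil}\rho_nh_n$ for all these $n$.*

*Proof.* We have $\xi_{n+2}z_{n+2}=-\mathrm{res}\,z_n$ and $\eta_{n+2}=\xi_{n+2}\eta_n$. Starting from $z_0=0$ or from $\eta_1=\omega_1$, induction gives $\eta_nz_n=0$.

Hence $z_n=(-1)^{\lceil n/2\rceil}\rho_nw_n$ for a unique $w_n\in D^1/\eta_n$, and $w_n$ maps to zero in $D^2/\eta_n$. Since $\rho_{n+2}=\xi_{n+1}\rho_n$ and $\omega_{n+1}=\rho_{n+2}\eta_n$, the trace relation says that $w_{n+2}\equiv w_n\pmod{\eta_n}$.

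As $\eta_n\to0$, we have $D^i=\varprojlim D^i/\eta_n$. So $h=\lim w_n$ is the unique solution. ∎

By uniqueness, this construction is linear and commutes with localization.

## 3. Power series on the Lubin–Tate disc

### 3.1. The disc

Consider deformations $(G,\alpha)$ of $\hat E\bmod p$, where $\alpha$ identifies the special fibre of $G$ with $\hat E\bmod p$. The universal deformation ring is $\mathbb Z_p[[u]]$. Choose $u$ to vanish at the point $x_0=(\hat E,\mathrm{id})$. Put $R=W[[u]]$, and let $\sigma$ act on $R$ through the coefficients.

The group $U$ acts continuously, by $a(G,\alpha)=(G,[a]\alpha)$, and fixes $x_0$. It acts on $R$ by $(af)(x)=f(ax)$. We have $(af)^\sigma=a^{-1}f^\sigma$ for $a\in U$.

Let $x=(G,\alpha)$, and let $C\subset G$ have order $p$. We regard $x/C$ as the deformation $G/C$, framed so that $G\to G/C$ reduces to $\pi$. By (3),
$$(ax)/C=a^{-1}(x/C)\qquad(a\in U).\tag{4}$$

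We use two classical facts.

**Kronecker's congruence** [KM, §13.4]. The values $v_0,\dots,v_p$ of $u$ at the $p+1$ points $x/C$ are the roots of a monic polynomial $\Pi(u,v)\in\mathbb Z_p[[u]][v]$ satisfying
$$\Pi(u,v)\equiv(v-u^p)(v^p-u)\pmod p.\tag{5}$$

**Quasi-canonical lifts** [Gr, Proposition 5.3]. Fix a $W$-generator of $T$. It determines cyclic subgroups $C_s\subset\hat E[p^s]$ of order $p^s$. Let $x_s=\hat E/C_s$, framed so that the quotient map reduces to $\pi^s$. For $s\ge1$, the value $u(x_s)$ is a uniformizer of $F_s$.

For $\tau\in G_F$ we have $\tau C_s=[\psi(\tau)]C_s$. So (3) gives
$$\tau(x_s)=\psi(\tau)^{(-1)^s}x_s.\tag{6}$$
The quotients of $x_0$ by subgroups of order $p$ are the $p+1$ conjugates of $x_1$. For $s\ge1$, the quotients of $x_s$ are $x_{s-1}$ and the $p$ conjugates of $x_{s+1}$ over $F_s$.

Put $z=\prod_{\delta\in\Delta}\delta u$. It is $\sigma$-invariant and equals $u^{p+1}$ times a unit. By (6), $\Delta$ acts faithfully on $R$, so $R^\Delta=W[[z]]$. For $n\geq0$, the value $z(x_{n+1})$ is a uniformizer of $\Psi_n$.

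### 3.2. The Hecke operator

Let $\hat E(R)$ be the maximal ideal of $R$ with the group law of $\hat E$. It is a compact $W$-module. Define
$$T_p\Phi=\Phi(v_0)+_{\hat E}\cdots+_{\hat E}\Phi(v_p).$$
This lies in $\hat E(R)$, because the iterated sum is an integral power series in the elementary symmetric functions of its arguments.

The operator $T_p$ is continuous, $W$-linear, and commutes with $\sigma$. By (4), its kernel is $U$-stable. Therefore
$$\mathcal N=\{\Phi\in\hat E(R)^\Delta:T_p\Phi=0\}$$
is a $\sigma$-stable $\Omega$-module.

Since $d\Phi\equiv d(\lambda\circ\Phi)\pmod p$, the map $\Phi\mapsto d\Phi\bmod p$ is a $U$-equivariant homomorphism from $\hat E(R)$ to the additive group $k[[u]]\,du$. Let $B$ be its kernel.

**Proposition 3.1.** *We have $T_p\hat E(R)=T_pB=\hat E(pR)$. Consequently there is $\Phi_0\in\mathcal N$ with $d\Phi_0\equiv dz\pmod p$.*

*Proof.* By (5), modulo $p$ we have
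$$T_p\Phi=\Phi(u^p)+_{\hat E}[p]\,\Phi(u^{1/p}).$$
The coefficients of $\Phi\bmod p$ lie in $\mathbb F_{p^2}$. So (3) gives $[-p]\Phi(u^{1/p})=\Phi(u^{1/p})^{p^2}=\Phi(u^p)$, and hence $T_p\Phi\in\hat E(pR)$.

As $p$ is odd, $\lambda:\hat E(pR)\to pR$ is an isomorphism. We must show that
$$\theta:B\to R,\qquad \theta(\Phi)=p^{-1}\lambda(T_p\Phi)$$
is onto. Its image is a closed subgroup, so it suffices to prove surjectivity modulo $p$.

First take $\Phi=\lambda^{-1}(pf)$ with $f\in R$. Then $\theta(\Phi)=\sum f(v_i)\equiv f(u^p)$. So the image modulo $p$ contains $k[[u^p]]$.

Next let $\Phi$ be arbitrary, and put $g=(\lambda\circ\Phi)'\in R$. Near $u=0$ the roots $v_i$ are distinct, and implicit differentiation gives
$$\frac{d}{du}\lambda(T_p\Phi)=-\sum_i\frac{g(v_i)\,\Pi_u(u,v_i)}{\Pi_v(u,v_i)}=:\mathcal C(g).$$
By Lagrange interpolation, $\mathcal C(g)$ is the coefficient of $v^p$ in the Weierstrass remainder of $-g(v)\Pi_u$ modulo $\Pi$. Thus $\mathcal C$ is a $W$-linear map $R\to R$.

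Modulo $p$ we have $-\Pi_u=v-u^p$. So this remainder is $v-u^p$ times the remainder of $g(v)$ modulo $v^p-u$. Hence
$$\mathcal C\Bigl(\sum_j b_ju^j\Bigr)\equiv\sum_i b_{pi+p-1}u^i\pmod p.$$
Now take $\Phi=f(u^p)\in B$ with $f\in uR$. Then $g/p$ is integral and congruent to $u^{p-1}f'(u^p)$ modulo $p$. Therefore
$$\theta(\Phi)'=\mathcal C(g/p)\equiv f'\pmod p,$$
and so $\theta(\Phi)-f$ reduces into $k[[u^p]]$. Together with the first case, this proves that $\theta$ is onto.

Finally, choose $\Phi_1\in B$ with $T_p\Phi_1=T_pz$. Let $\Phi_0$ be the $\Delta$-average of $z-_{\hat E}\Phi_1$ in $\hat E(R)$. ∎

### 3.3. The two evaluation maps

For $\Phi\in\mathcal N$ and $n\ge-1$, put
$$c_n(\Phi)=\Phi^{\sigma^{n+1}}(x_{n+1})\in\hat E(\Psi_n).$$
Evaluating $T_p\Phi=T_p\Phi^\sigma=0$ at the points $x_s$ gives
$$c_0(\Phi)=0,\qquad\mathrm{Tr}_{\Psi_{n+1}/\Psi_n}c_{n+1}(\Phi)=-c_{n-1}(\Phi)\quad(n\ge0).$$
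Lemma 2.1 therefore defines maps $\mathrm{ev}^\pm:\mathcal N\to\mathbf H$. The image of $\mathrm{ev}^-(\Phi)$ in $H^1(F,T)$ is $c_{-1}(\Phi)$.

By (6) and the identity $(\gamma\Phi)^\sigma=\gamma^{-1}\Phi^\sigma$, we have $c_n(\gamma\Phi)=\gamma c_n(\Phi)$ for every $n$. Hence
$$\mathrm{ev}^-(a\Phi)=a\,\mathrm{ev}^-(\Phi),\qquad \mathrm{ev}^+(a\Phi)=a^\sigma\,\mathrm{ev}^+(\Phi)\qquad(a\in\Omega).\tag{7}$$
Put $c_n=c_n(\Phi_0)$ and $e^\pm=\mathrm{ev}^\pm(\Phi_0)$.

**Proposition 3.2.** *The point $c_{-1}$ generates $\hat E(F)$ over $W$, and $e^+,e^-$ is an $\Omega$-basis of $\mathbf H$.*

*Proof.* Let $\mathfrak m$ be the maximal ideal of $\Omega$.

*Step 1.* Write $\Phi_0^\sigma=b_0+b_1z+\cdots$. Then $b_1$ is a unit. This series vanishes at the uniformizer $z(x_1)$ of $F$, because $c_0=0$. So $c_{-1}=\sigma(b_0)$ has valuation one and generates $\hat E(F)$. In particular, $e^-$ is nonzero in $\mathbf H/\mathfrak m\mathbf H=H^1(F,E[p])$.

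*Step 2. The series $\xi_0^{\,p^2-p-1}\Phi_0$ is nonzero modulo $(p,z^{p^2})$.*

Say that a nonzero form in $k[[z]]\,dz$ has order $i$ if its leading term is a multiple of $z^{i-1}dz$. Exact forms have order prime to $p$.

The upper ramification jumps of $\Psi_3/F$ are $1,2,3$, so the lower jumps are $1$, $1+p$ and $1+p+p^2$. Evaluation at $x_4$ gives a $\gamma$-equivariant isomorphism $k[[z]]/(z^{p^3})\cong\mathcal O_{\Psi_3}/p$. Hence, in $k[[z]]$, we have $\gamma z\equiv z\pmod{z^2}$, and $\gamma^{p^2}z-z$ has valuation $p^2+p+2$.

It follows that $\xi_0$ strictly raises the order of forms. Since $p$ is odd, the form
$$\xi_0^{\,p^2}dz=d(\gamma^{p^2}z-z)$$
has order $p^2+p+2$. Exactly $p^2$ positive integers below $p^2+p+2$ are prime to $p$. The exact forms $\xi_0^{\,j}dz$, for $0\le j<p^2$, must therefore have these integers as their orders, in increasing order.

For $j=p^2-p-1$ the order is $p^2-1$. Since $d(\xi_0^{\,j}\Phi_0)\equiv\xi_0^{\,j}dz$, the claim follows.

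*Step 3.* Multiplication by $\xi_0^{\,p^2-1}$ embeds $\mathbf H/\mathfrak m\mathbf H$ in $\mathbf H/(p,\omega_2)=H^1(\Psi_2,T)/p$. Modulo $p$ we have $\xi_1\xi_2=\xi_0^{\,p^2-1}$ and $\rho_2=\xi_0^{\,p}$. So the images of $e^-$ and $e^+$ are the elements
$$c_{-1}\qquad\text{and}\qquad-\xi_0^{\,p^2-p-1}c_2$$
of the subgroup $\hat E(\Psi_2)/p$. The first is nonzero by Step 1.

Consider the $W$-linear reduction map
$$\hat E(\Psi_2)\to\hat E(\mathcal O_{\Psi_2}/p)=\hat E\bigl(k[z]/(z^{p^2})\bigr).$$
It kills $c_{-1}$, and it kills $p\hat E(\Psi_2)$ by (3). By Step 2 it does not kill $\xi_0^{\,p^2-p-1}c_2$.

So $e^+$ and $e^-$ are $k$-linearly independent in the two-dimensional space $\mathbf H/\mathfrak m\mathbf H$. Nakayama's lemma finishes the proof. ∎

**Theorem 3.3.** *Put $\mathbf H^\varepsilon=\Omega e^\varepsilon$.*

1. *$\mathbf H^\varepsilon$ is its own orthogonal complement. It consists of all $h\in\mathbf H$ such that $\rho_nh_n\in\hat E(\Psi_n)$ for every $n$ of sign $\varepsilon$.*
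2. *Both maps $\mathrm{ev}^\varepsilon:\mathcal N\to\mathbf H^\varepsilon$ are bijective, and $\mathcal N$ is free over $\Omega$ with basis $\Phi_0$.*
3. *For $n$ of sign $\varepsilon$ we have $\hat E^\varepsilon(\Psi_n)=\Omega c_n$. The annihilator of $\mathcal E^\varepsilon$ is $\mathbf H^\varepsilon$.*

*Proof.* (1) Let $M$ be the module of all such $h$. It contains $\mathrm{ev}^\varepsilon(\mathcal N)$, and hence $\mathbf H^\varepsilon$.

Local points pair to zero. So for $h,h'\in M$ we have $\rho_n\rho_n^\iota\langle h,h'\rangle\in(\omega_n)$. The element $\rho_n^\iota$ is a unit multiple of $\rho_n$ and has no common factor with $\eta_n$. Thus $\langle h,h'\rangle\in\bigcap_n(\eta_n)=0$, and $M$ is isotropic.

By Proposition 3.2, $\mathbf H^\varepsilon$ is a direct summand of half the rank of $\mathbf H$. Being isotropic, it is its own orthogonal complement. Hence $M=\mathbf H^\varepsilon$.

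(2) By (1) and (7), the image of $\mathrm{ev}^\varepsilon$ is $\mathbf H^\varepsilon$. If $\mathrm{ev}^\varepsilon(\Phi)=0$, then $\Phi$ or $\Phi^\sigma$ has infinitely many zeros in the open unit disc. So $\Phi=0$ by Weierstrass preparation.

(3) The module $\Omega c_n=\rho_n\mathbf H^\varepsilon/\omega_n\mathbf H^\varepsilon$ lies in $\hat E^\varepsilon(\Psi_n)$. Both have $\mathbb Z_p$-rank $2\deg\eta_n$, the latter by the logarithm and the normal basis theorem. The former is saturated in $\mathbf H/\omega_n$, since $\Omega/\rho_n$ is $p$-torsion-free. So they are equal.

Consequently, $h$ annihilates $\mathcal E^\varepsilon$ if and only if $\langle h,\rho_n\mathbf H^\varepsilon\rangle\subset(\omega_n)$ for all $n$ of sign $\varepsilon$. This means $\langle h,\mathbf H^\varepsilon\rangle=0$, that is, $h\in\mathbf H^\varepsilon$. ∎

Inducing from $\Gamma_p$ to $\Gamma$ gives $H^\pm=\Lambda_We^\pm$ and $H=H^+\oplus H^-$.

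## 4. The reciprocity law

**Proposition 4.1.** *For each $g\in\mathcal G$ there is $\Phi_g\in\hat E(R)$ such that $T_p\Phi_g=0$ and*
$$g\,y_s=\Phi_g^{\sigma^s}(x_s)\qquad\text{for all }s\ge0 .$$

*Proof.* The curve $\mathrm{Sh}$ has a smooth model $\mathcal S$ over $\mathbb Z_p$. It coarsely classifies abelian surfaces $A$ with quaternionic multiplication and $\Gamma_0(N^+)$-structure, or elliptic curves with level structure if $N^-=1$.

In the first case $A[p^\infty]=G(A)^2$, with $G(A)$ of dimension one and height two. In the second case put $G(A)=A[p^\infty]$. For a finite subgroup $C\subset G(A)$, write $A/C$ for the corresponding quotient. The Hecke correspondence at $p$ sends $A$ to $\sum_{|C|=p}A/C$.

The sequence $(gh_s)$ has the form $(A/C'_s)$, where $A$ has CM by $\mathcal O_K$ and $C'_1\subset C'_2\subset\cdots$ are cyclic of orders $p,p^2,\dots$. Since $p$ is inert, $A$ has supersingular reduction $\bar A$, and $G(A)$ is a formal $W$-module of height one. So there is an isomorphism $\beta:G(A)\cong\hat E$ over $\mathcal O_{\mathbb C_p}$ [Gr, §2]. As $W^\times$ acts transitively on the generators of $T$, we may assume that $\beta(C'_s)=C_s$ for all $s$.

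The kernel of the $p^2$-power Frobenius of $\bar A$ is $\bar A[p]$, and $-p$ preserves the additional structure. Hence $\bar A$, with that structure, has a model over $k$ whose Frobenius endomorphism is $-p$. By (3), the reduction $\bar\beta$ commutes with Frobenius, so it is defined over $k$.

By the Serre–Tate theorem, $\bar\beta$ identifies $R$ with the deformation ring of $\bar A$. This gives a point $j_0\in\mathcal S(R)$ with $j_0(x_0)=A$.

In the same way, the pair $(\bar A^{(p)},\bar\beta^{(p)})$ gives $j_1\in\mathcal S(R)$. The universal formal group is defined over $\mathbb Z_p[[u]]$. So the second family is the base change of the first by $\sigma$, that is, $j_1=j_0^\sigma$.

Every quotient by a subgroup $C$ of order $p$ reduces to the relative Frobenius. Moreover $\bar\beta^{(p)}\circ\mathrm{Frob}=\pi\circ\bar\beta$. Therefore
$$j_0(x)/C=j_1(x/C),\qquad j_1(x)/C=j_0(x/C).\tag{8}$$
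In particular, $gh_s=j_{s\bmod2}(x_s)$.

By the Néron mapping property, $\varphi$ extends to $\mathcal S$ over $\mathbb Z_p$. Let $\Phi_g$ be the first component of
$$\varphi(j_0)\in E(R)=\hat E(R)\times E(k).$$
The first component of $\varphi(j_1)$ is then $\Phi_g^\sigma$, which proves the formula for $gy_s$. Finally, $a_p=0$ gives $\sum_C\varphi(j_1(x)/C)=0$ for all $x$. By (8), this says that $T_p\Phi_g=0$. ∎

**Proof of Theorem C.** Let $g\in\mathcal G$ run over representatives of $\Gamma/\Gamma_p$. The sum $\sum_{g_0\in\mathcal G_0}\Phi_{gg_0}$ in $\hat E(R)$ interpolates the points $gP_n$, in the sense of Proposition 4.1. These points are defined over $\Psi_n$, so by (6) the $\Delta$-average of the sum interpolates them too.

This average lies in $\mathcal N$. By Theorem 3.3(2), it equals $a_g\Phi_0$ for some $a_g\in\Omega$. Thus $gP_n=c_n(a_g\Phi_0)$ for all $n$, of both signs.

By (7) and the uniqueness in Lemma 2.1, the images of $g\kappa^-$ and $g\kappa^+$ in $\mathbf H$ are $a_ge^-$ and $a_g^\sigma e^+$. Both formulas of the theorem follow, with
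$$\mathcal L=\sum_g g^{-1}a_g .$$

By the theorem of Cornut and Cornut–Vatsal ([Co]; [CV, Theorem 1.5 and §4]), some $P_n$ has infinite order. Its image in $\hat E(\Psi_n)$ is then nonzero, so $\mathcal L\ne0$.

Finally, the image of $\kappa^-$ in $H^1(K,T)$ is
$$\mathrm{Tr}_{K_0/K}P_{-1}=\frac{p+1}{|\mathcal O_K^\times/\{\pm1\}|}\,y_K .$$
Its localization is $\mathcal L(\mathbf 1)c_{-1}$, and $\lambda(c_{-1})\in pW^\times$. This gives the value of $\mathcal L(\mathbf 1)$. ∎

## 5. Proofs of Theorems B and A

From now on, $D^1\to D^2$ is the global complex. Its kernel is $S$.

Let $Y$ be the dual of the group of classes in $H^1(K_\infty,E[p^\infty])$ that are locally trivial away from $p$. Duals carry the contragredient action of $\Gamma$. Poitou–Tate duality embeds $X_0$ in $\mathrm{coker}(D^1\to D^2)$ and gives an exact sequence
$$S\to H\to Y\to X_0\to0 .$$
For a submodule $\mathcal F\subset H$, put $X_{\mathcal F}=Y/\mathrm{im}(\mathcal F)$. Then $X_\varepsilon=X_{H^\varepsilon}$, and there is an exact sequence
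$$S\to H/\mathcal F\to X_{\mathcal F}\to X_0\to0.\tag{9}$$

For $v\mid N$, all the groups $H^i(K_v,V)$ vanish. Hence the local Iwasawa cohomology at $v$ vanishes after localization at the augmentation ideal. In particular, it is $\Lambda$-torsion.

### 5.1. Ranks

Since $\mathcal L\neq0$, we can choose an odd $n$ and a character $\chi$ of $\mathrm{Gal}(K_n/K)$ such that $\chi(\gamma)$ has order $p^n$ and $\mathcal L(\chi)\ne0$. Then $\chi(\rho_n)\neq0$. So $\mathrm{loc}\,P_n=\pm\rho_n\mathcal Le^-$ has nonzero $\chi$-component.

We use Nekovář's form of Kolyvagin's theorem [Ne1, Theorem 3.2]. It says that if the $\chi$-component of a Heegner point is non-torsion, then it spans the $\chi$-part of the Mordell–Weil space, and the $\chi$-part of the Tate–Shafarevich group is finite. Its hypothesis is that $E$ does not acquire CM over an imaginary quadratic subfield of $K_n$. This holds because $K$ is the only such subfield and its discriminant is prime to $N$.

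It follows that the $\chi$-part of $H^1(K_n,V)$ contains no nonzero everywhere locally trivial class. The local groups $H^2(K_{n,w},V)$ vanish. So, by Poitou–Tate duality, the $\chi^{-1}$-part of $H^2(K_n,V)$ is zero.

This space is a fibre of $\mathrm{coker}(D^1\to D^2)$, so that cokernel is torsion. Hence $X_0$ is torsion, and the torsion-free module $S$ has rank two.

By Theorem C, the elements $\mathrm{loc}\,\kappa^\pm\in H^\pm$ are nonzero. Therefore $\mathrm{loc}$ is injective, and $S_\varepsilon$ has rank one and contains $\kappa^\varepsilon$. By (9), $X_\varepsilon$ has rank one. We now regard $S$ as a submodule of $H$.

### 5.2. Lengths

Fix a height-one prime $\mathfrak p$ of $\Lambda$; the prime $(p)$ is allowed. Let $\mathrm{len}$ denote length after localization at $\mathfrak p$. Put
$$a_\varepsilon=\mathrm{len}(S_\varepsilon/\Lambda\kappa^\varepsilon),\qquad b_\varepsilon=\mathrm{len}\bigl((H^\varepsilon/S_\varepsilon)_{\rm tors}\bigr),\qquad m=\mathrm{len}\bigl(S/(S_+\oplus S_-)\bigr).$$

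The map $ae^-\mapsto a^\sigma e^+$ is a $\Lambda$-linear isomorphism $H^-\to H^+$. By Theorem C, it takes $\kappa^-$ to $\kappa^+$. Comparing the torsion submodules of $H^\pm/\Lambda\kappa^\pm$ gives
$$a_++b_+=a_-+b_-.\tag{10}$$

Complex conjugation acts $\iota$-semilinearly on $S$ and $H$, and it preserves $H^\varepsilon$. So $b_\varepsilon$ has the same value at $\mathfrak p$ and at $\mathfrak p^\iota$.

**Lemma 5.1.** *The cokernel of $H\to X_\varepsilon/X_{\varepsilon,\rm tors}$ has length $b_\varepsilon$ at $\mathfrak p$.*

*Proof.* Write $M^*$ for the module of $\iota$-semilinear maps $M\to\Lambda$. The group $H^1(K_\infty,E[p^\infty])$ is the direct limit of the groups
$$\ker\bigl(D^1/(\omega_n,p^r)\to D^2/(\omega_n,p^r)\bigr).$$
Send a functional $f$ at finite level to the map $x\mapsto\sum_g f(gx)g$. This identifies the dual of $H^1(K_\infty,E[p^\infty])$ with
$$\widetilde Y=\mathrm{coker}\bigl((D^2)^*\to(D^1)^*\bigr).$$
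The module $X_\varepsilon$ is the quotient of $\widetilde Y$ by the images of $H^\varepsilon$ and of the local Iwasawa cohomology at the primes dividing $N$.

Restriction of functionals gives a map $\widetilde Y\to S_\varepsilon^*$. By the definition of the pairing, its composite with $H\to\widetilde Y$ is $h\mapsto\langle h,\cdot\rangle$. This map kills the image of $H^\varepsilon$, by isotropy. It also kills the local terms at $N$, which are torsion. So it induces a map
$$r_\varepsilon:X_\varepsilon\to S_\varepsilon^* .$$

The module $D^1/S_\varepsilon$ is torsion-free, because $D^1/S\subset D^2$ and $S/S_\varepsilon\subset H/H^\varepsilon$. Hence $S_\varepsilon$ is a direct summand of $D^1$ at every height-one prime, and $r_\varepsilon$ is onto at $\mathfrak p$. Both modules have rank one, so $r_\varepsilon$ identifies $X_\varepsilon/X_{\varepsilon,\rm tors}$ with $S_\varepsilon^*$ at $\mathfrak p$.

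The pairing on $H$ is perfect. So the cokernel in the lemma is that of $H^*\to S_\varepsilon^*$. Its length at $\mathfrak p$ is the value of $b_\varepsilon$ at $\mathfrak p^\iota$, which equals $b_\varepsilon$. ∎

**Proof of Theorem B.** The ranks were computed in §5.1. Let $Q$ be the cokernel of $S\to H/H^\varepsilon\cong H^{-\varepsilon}$. The image of $S$ contains $S_{-\varepsilon}$ with colength $m$. Therefore
$$\mathrm{len}(Q_{\rm tors})=b_{-\varepsilon}-m .$$
By (9), the sequence $0\to Q\to X_\varepsilon\to X_0\to0$ is exact. It yields the exact sequence
$$0\to Q_{\rm tors}\to X_{\varepsilon,\rm tors}\to X_0\to\mathrm{coker}\bigl(Q\to X_\varepsilon/X_{\varepsilon,\rm tors}\bigr)\to0 .$$
Using Lemma 5.1 and then (10), we obtain
$$\mathrm{len}(X_{\varepsilon,\rm tors})=\mathrm{len}(X_0)-m+b_{-\varepsilon}-b_\varepsilon=\mathrm{len}(X_0)-m+a_\varepsilon-a_{-\varepsilon}.$$
Hence
$$\mathrm{len}(X_{\varepsilon,\rm tors})-2a_\varepsilon=\mathrm{len}(X_0)-(m+a_++a_-).$$
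The number $m+a_++a_-$ is the length of $S/(\Lambda\kappa^++\Lambda\kappa^-)$. As $\mathfrak p$ was arbitrary, the theorem follows. ∎

**Proof of Theorem A.** By Theorem B, it suffices to know MC($-$). This is the result of [BBL] or [BLV] quoted in §1.3. We check that the conventions agree.

In [BBL], the minus condition is generated by local points $d_n$, for $n$ odd, that satisfy the trace relations and have $\mathrm{Tr}_{\Psi_1/F}d_1\notin p\hat E(F)$. By Lemma 2.1 and Theorem 3.3(1), such a system comes from a generator of $\mathbf H^-$. So $\Omega d_n=\Omega c_n=\hat E^-(\Psi_n)$.

The square of $I=\mathrm{char}(S_-/\Lambda\kappa^-)$ is sometimes written $II^\iota$. This is the same ideal, because complex conjugation carries $(y_s)$ to $\pm(gy_s)$ for some $g\in\mathcal G$ [BD, §2]. ∎

## 6. Applications

### 6.1. Main conjectures for $\mathcal L$

For split $p$, the Heegner point main conjecture is equivalent to a main conjecture for the Bertolini–Darmon–Prasanna $p$-adic $L$-function. The element $\mathcal L$ plays the same algebraic role for inert $p$. We do not claim an interpolation formula for it at characters of infinite order.

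Write $W\otimes_{\mathbb Z_p}H=H_1\oplus H_2$, where the two actions of $W$ agree on $H_1$ and differ by $\sigma$ on $H_2$. Thus $H_1$ is the cohomology of the $G_F$-stable line in $W\otimes T$ with character $\psi$. Let $e_i^\pm\in H_i$ be the components of $e^\pm$, and put
$$\mathcal F_0=\Lambda_We_1^+\oplus\Lambda_We_2^- .$$
Define $X_{H_1}$ and $X_{\mathcal F_0}$ as in §5, after extending scalars to $W$.

**Corollary 6.1.** *The $\Lambda_W$-modules $X_{\mathcal F_0}$ and $X_{H_1}$ are torsion. Each of the identities*
$$\mathrm{char}(X_{\mathcal F_0})=(\mathcal L^2),\qquad \mathrm{char}(X_{H_1})=(\mathcal L\mathcal L^\sigma)$$
*is equivalent to MC($\pm$). Both hold under (H1) or (H2).*

*Proof.* Theorem C gives
$$\kappa^-=\mathcal Le_1^-+\mathcal L^\sigma e_2^-,\qquad \kappa^+=\mathcal L^\sigma e_1^++\mathcal Le_2^+ .$$
The determinant of these two vectors is $\mathcal L^2$ modulo $\mathcal F_0$, and $\mathcal L\mathcal L^\sigma$ modulo $H_1$. By (9), each characteristic ideal is the corresponding determinant times the fractional ideal in Theorem B. ∎

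### 6.2. The exceptional zero and curves of rank two

Let $\kappa_K^+\in H^1(K,V)$ be the specialization of $\kappa^+$ at the trivial character. Let $\mathrm{Sel}(K,V)$ be the usual Selmer group.

**Corollary 6.2.**

1. *The class $\kappa_K^+$ lies in $\mathrm{Sel}(K,V)$ if and only if $y_K$ is torsion. In that case it is locally trivial at $p$.*
2. *Assume (H1) or (H2). Suppose that $E(\mathbb Q)$ has rank two, that $E(K)$ has rank three, and that the $p$-primary Tate–Shafarevich group of $E/K$ is finite. Then, for any independent points $P,P'\in E(\mathbb Q)$,*
$$\kappa_K^+\in\mathbb Q_p^\times\cdot\bigl(\log_E(P')\,P-\log_E(P)\,P'\bigr).$$

Part (2) is an analogue, for Heegner points, of the result of Castella–Hsieh [CH] on generalized Kato classes. It uses the divisibility in MC($+$) that was previously unknown.

*Proof.* (1) Let $e_0^\pm$ be the images of $e^\pm$ in $H^1(F,V)$. They form an $F$-basis, and $Fe_0^-=\hat E(F)\otimes\mathbb Q_p$. By Theorem C, $\mathrm{loc}\,\kappa_K^+=\mathcal L(\mathbf 1)^\sigma e_0^+$, and $\mathcal L(\mathbf 1)=0$ exactly when $y_K$ is torsion.

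(2) Here $\mathrm{Sel}(K,V)=E(K)\otimes\mathbb Q_p$ has dimension three, so $y_K$ is torsion by Kolyvagin's theorem.

Both eigenspaces of complex conjugation on $E(K)$ contain points of infinite order. Their logarithms span $F$ over $\mathbb Q_p$. So $\mathrm{Sel}(K,V)$ maps onto $Fe_0^-$, and the kernel is the line $Z$ spanned by $\log_E(P')P-\log_E(P)P'$. By (1), $\kappa_K^+\in Z$. It remains to show that $\kappa_K^+\neq0$.

By global reciprocity, the image of $H^1(K,V)$ in $H^1(F,V)$ is isotropic. It contains the maximal isotropic subspace $Fe_0^-$, so it equals $Fe_0^-$.

Let $\mathfrak a\subset\Lambda$ be the augmentation ideal. By the presentation of $X_+$ in the proof of Lemma 5.1, the space $(X_+/\mathfrak aX_+)\otimes\mathbb Q_p$ is dual to
$$\{x\in H^1(K,V):\mathrm{loc}\,x\in Fe_0^+\}=Z .$$
This has dimension one, and $X_+$ has rank one. So $X_{+,\rm tors}$ vanishes at $\mathfrak a$.

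By Theorem A, $\kappa^+$ generates $(S_+)_{\mathfrak a}$, which is a direct summand of $D^1_{\mathfrak a}$. Its specialization $\kappa_K^+$ is therefore nonzero. ∎
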